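\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gh}{\mathcal{G}}
\DeclareMathOperator{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of Brown representability]
{A short proof of Brown representability in $\A^1$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of V. Voevodsky, the compact motivic spectra over a finite
dimensional noetherian scheme $S$ form a countable category whenever the
smooth $S$-schemes of finite type do, and Brown representability follows.
We show that this theorem is a formal consequence of the compactness of
the usual generators.
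\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a noetherian base scheme $S$ of finite Krull dimension. We write $Sm/S$
for the category of smooth $S$-schemes of finite type, $\SH(S)$ for the
stable motivic homotopy category of F. Morel and V. Voevodsky, and
$\SH(S)^c$ for its full subcategory of compact objects, i.e. of those $A$
for which $\SH(S)(A,-)$ preserves coproducts.

Brown representability asks that every cohomological functor on $\SH(S)^c$
be represented by an object of $\SH(S)$, and that every natural
transformation of such functors be induced by a morphism. A. Neeman showed
that this holds if $\SH(S)^c$ is \emph{countable}, that is, equivalent to a
category with countably many morphisms
\cite[Proposition 4.11 and Theorem 5.1]{neeman}. Our aim is a short proof
of the following result.

\begin{theorem}\label{main}
Countability of $Sm/S$ implies countability of $\SH(S)^c$.
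\end{theorem}

The theorem was stated by V. Voevodsky
\cite[Proposition 5.5]{voevodsky}.\footnote{He assumes that $S$ is covered
by open subschemes $\Spec(R_\alpha)$ with $R_\alpha$ countable. Finitely
many of these suffice. In affine charts, each object and each morphism of
$Sm/S$ is then described by finitely many polynomials over the $R_\alpha$,
so $Sm/S$ is countable.}
A proof was published by N. Naumann and M. Spitzweck \cite{ns}. They set up
an almost finitely generated monoidal model for motivic spaces, build
countable fibrant replacements in it, count unstable maps with the help of
minimal fibrations, and pass to spectra through a colimit formula for
stable maps. A countability result for motivic spectra without
$\A^1$-invariance, in the language of $\infty$-categories, is due to
T. Annala, M. Hoyois and R. Iwasa \cite[Lemma 8.17]{ahi}.

We do not track countability through the construction of $\SH(S)$. In
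particular, we need no list of the maps being inverted, no bound on the
size of a fibrant replacement, and no prior information on any homotopy
group. Here is the plan.

Section \ref{fp} recalls that $\Pa^1$-spectra, like groups, can be given by
generators and relations. In Section \ref{general} we prove, for general
$S$, that a morphism in the homotopy category can be specified by finitely
presented data:

\begin{theorem}\label{equation}
Let $A$ and $B$ be finitely presented $\Pa^1$-spectra, with $A$ cofibrant
and compact in $\SH(S)$. For every $\varphi\in\SH(S)(A,B)$ there are maps
of finitely presented $\Pa^1$-spectra
\[ A\stackrel{a}{\longrightarrow}C\stackrel{b}{\longleftarrow}B \]
such that $\varphi$ is the only solution of $b\varphi=a$ in $\SH(S)$.
\end{theorem}

In Section \ref{count} we count these diagrams and obtain
Theorem \ref{main}.

Let us point out where the saving comes from. We do not try to make $b$ a
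stable equivalence, which would require control of the localization. To
determine $\varphi$ it is enough that $b$ be a monomorphism in $\SH(S)$,
and this holds as soon as some stable equivalence out of $B$ factors
through $b$. Beyond the construction of $\SH(S)$, the only motivic input is
the compactness of the usual generators. That standard fact holds with no
countability hypothesis, and it is also taken as known in \cite{ns}.

\subsection*{Acknowledgements}
Theorem \ref{equation} is modelled on the classical proof that an
epimorphism of rings cannot increase an infinite cardinality, in which each
element of the target is pinned down by finitely many data in the source;
see J. Isbell \cite{isbell} and P. Mazet \cite{mazet}. The relation between
ring epimorphisms and localizations preserving compact objects is developed
by H. Krause \cite{krause}. In a related direction, I. Bird
\cite[Section 3]{bird} transfers Brown representability itself along
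definable functors. Lemmas \ref{presentation} and \ref{continuity} are
standard, and their proofs are included for the reader's convenience. The
final passage from generators to all compact objects is the usual one, cf.
\cite[Proposition 2.3.5]{hps} and \cite[Section 4]{ns}.

\section{Finitely presented motivic spectra}\label{fp}

This Section involves no homotopy theory. We replace $Sm/S$ by a skeleton.
A \emph{spectrum} $E$ is a sequence $(E_n)_{n\ge 0}$ of pointed simplicial
presheaves on $Sm/S$ with maps $\sigma:\Pa^1\wedge E_n\to E_{n+1}$, where
$\Pa^1$ is pointed by $\infty$. Equivalently, it is a family of pointed
sets
\[ E_n(U)_k\qquad (n,k\ge 0,\ U\in Sm/S) \]
with three kinds of unary operations: the simplicial operators, the
restrictions along morphisms of $Sm/S$, and the maps
$x\mapsto\sigma(t\wedge x)$ for $t\in\Pa^1(U)$. All axioms imposed on these
operations are equations. Spectra are thus many-sorted algebras
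\cite[Chapter 3]{ar} and can be defined by generators and relations. We
call a spectrum \emph{finitely presented} if finitely many of each suffice.

\begin{lemma}\label{presentation}
\leavevmode
\begin{itemize}
\item[i)] Every spectrum is a directed colimit of finitely presented
spectra.
\item[ii)] Every map from a finitely presented spectrum to a directed
colimit $\colim_i C_i$ of spectra factors through some $C_i$.
\item[iii)] If $Sm/S$ is countable, the finitely presented spectra and
their maps form a countable category.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ Given $E$, consider the pairs $(X,R)$, where $X$ is a finite set of
elements of $E$ and $R$ is a finite set of relations among them which hold
in $E$. These pairs are directed by inclusion, and the spectra
$\langle X\mid R\rangle$ have colimit $E$.

$ii)$ Directed colimits are formed on the underlying sets. So the images of
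the finitely many generators lift to some $C_i$, and the finitely many
relations hold after increasing $i$.

$iii)$ There are countably many indices $(n,U,k)$ and countably many
operations, hence countably many terms in any finite set of generators.
Therefore there are countably many finite presentations, and each defines a
spectrum with countably many elements. A map between two such spectra is
determined by the images of finitely many generators.
\end{proof}

Put $S^k:=\Delta^k/\partial\Delta^k$. For $n,k\ge 0$ and $U\in Sm/S$, let
$G(n,U,k)$ be the spectrum which is trivial in levels $m<n$ and equals
$(\Pa^1)^{\wedge(m-n)}\wedge U_+\wedge S^k$ in levels $m\ge n$. A map
$G(n,U,k)\to E$ is the same as a $k$-simplex of $E_n(U)$ whose faces, if
any, are the base point. Hence the set
\[ \Gh:=\{\,G(n,U,k)\mid n,k\ge 0,\ U\in Sm/S\,\} \]
consists of finitely presented spectra.

\section{Results for a general base}\label{general}

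The triangulated category $\SH(S)$ is the homotopy category of the stable
simplicial model structure on spectra \cite[Theorem 2.9]{jardine}, in which
the members of $\Gh$ are cofibrant. We write $[X,Y]:=\SH(S)(X,Y)$ and
$[X,Y]_*:=\bigoplus_{j\in\Z}[X,\Sigma^jY]$.

Call $X\to Y$ a \emph{sectionwise equivalence} if all $X_n(U)\to Y_n(U)$
are weak equivalences. Such maps are invertible in $\SH(S)$. The suspension
is $\Sigma=-\wedge S^1$, wedges are coproducts in $\SH(S)$, and an
inclusion $X\subseteq Y$ gives a natural exact triangle
$X\to Y\to Y/X\to\Sigma X$. No cofibrancy is needed for these three
statements, because trivial fibrations are sectionwise equivalences and the
three constructions preserve sectionwise equivalences.

In $\SH(S)$ we have
$G(n,U,k)\simeq\Sigma^k\Sigma_{\Pa^1}^{-n}\Sigma^\infty_{\Pa^1}U_+$. These
are the usual generators, and we use the standard fact that
\begin{equation}\label{generators}
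\Gh\mbox{ is a set of compact generators of }\SH(S);
\end{equation}
see \cite[Theorems 9.1 and 9.2]{di} and, for general bases,
\cite[Proposition C.12, (1) and (2)]{hoyois}.

Compactness refers to coproducts, but it extends formally to directed
colimits, cf. \cite[Proposition 1.4.4.1]{lurie}.

\begin{lemma}\label{continuity}
For $A\in\SH(S)^c$ and every directed system $(C_i)_{i\in I}$ of spectra,
the map
\[ \colim_i\,[A,C_i]\longrightarrow[A,\colim_i C_i] \]
is bijective.
\end{lemma}

\begin{proof}
Put $h:=[A,-]_*$. For $J\subseteq I$, let $T(J)$ be the pointed homotopy
colimit of $(C_i)_{i\in J}$ \cite[Chapter XII]{bk}, formed in each level
and section. It is the union of its skeleta $T_r(J)$, where $T_{-1}(J)=*$
and
\[ T_r(J)/T_{r-1}(J)=\bigvee_{i_0<\dots<i_r\text{ in }J}C_{i_0}\wedge S^r. \]
Every finite chain lies in some $I_{\le i}$, and $h$ turns wedges into
direct sums. Hence
\[ \colim_i h(Q(I_{\le i}))\longrightarrow h(Q(I)) \]
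is bijective for $Q=T_r/T_{r-1}$. By induction and the five lemma it is
bijective for $Q=T_r$. It is then bijective for $Q=T$, because $T(J)$ is
sectionwise equivalent to the telescope of its skeleta, so that
$h(T(J))=\colim_r h(T_r(J))$ by compactness of $A$.

Finally, the natural map $T(I_{\le i})\to C_i$ is a sectionwise
equivalence, as $i$ is terminal in $I_{\le i}$. The same follows for the
directed colimit $T(I)\to\colim_i C_i$ of these maps.
\end{proof}

We come to the main step.

\begin{proof}[Proof of Theorem \ref{equation}]
Choose any fibrant replacement $\eta:B\to E$. Since $A$ is cofibrant,
$\eta\varphi\in[A,E]$ is represented by a map of spectra $f:A\to E$. By
Lemma \ref{presentation}, $i)$ and $ii)$, we can write $E=\colim_i C_i$ as
a directed colimit of finitely presented spectra, and lift $f$ and $\eta$
to maps
\[ A\stackrel{a}{\longrightarrow}C_i\stackrel{b}{\longleftarrow}B \]
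for some $i$. The elements $a$ and $b\varphi$ of $[A,C_i]$ have the same
image $\eta\varphi$ in $[A,E]$. By Lemma \ref{continuity}, we have
$a=b\varphi$ after increasing $i$. Put $C:=C_i$.

If $\psi\in[A,B]$ also satisfies $b\psi=a$, then composing with $C\to E$
gives $\eta\psi=\eta\varphi$. As $\eta$ is invertible in $\SH(S)$, it
follows that $\psi=\varphi$.
\end{proof}

Note that $C$ need not be cofibrant or compact. Note also that only the
existence of the map $C\to E$ matters for uniqueness, so this map is not
among the data which we now count.

\section{Countability results}\label{count}

From now on, $Sm/S$ is assumed to be countable. Then so is the set $\Gh$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A,B\in\Gh$. By Lemma \ref{presentation}, $iii)$, there are only
countably many diagrams $A\to C\leftarrow B$ with $C$ finitely presented,
up to isomorphism of $C$. By \eqref{generators} and Theorem \ref{equation},
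each element of $[A,B]$ is determined by one of them. So $[A,B]$ is
countable. Since $\Gh$ is closed under $\Sigma$ up to isomorphism and
$[A,\Sigma^{-j}B]\simeq[\Sigma^jA,B]$, the group $[A,B]_*$ is countable as
well.

The compact objects of a compactly generated triangulated category form the
thick subcategory generated by any set of compact generators
\cite[Theorem 2.1.3]{neemanduality}. Thus $\SH(S)^c$ is the thick
subcategory generated by $\Gh$. If one of $X,Y$ is fixed, the condition
that $[X,Y]_*$ be countable defines a thick subcategory in the other
variable, by the long exact sequences. Applying this to each variable in
turn, we find that $[X,Y]$ is countable for all $X,Y\in\SH(S)^c$.

It remains to count objects. Put $\Gh_0:=\Gh$. Obtain $\Gh_{m+1}$ from
$\Gh_m$ by adding $\Sigma^{\pm1}X$ for each $X\in\Gh_m$, one cone of each
morphism between members of $\Gh_m$, and one image of each split idempotent
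of a member of $\Gh_m$. By the previous paragraph and induction, every
$\Gh_m$ is a countable set of compact objects. The objects isomorphic to
members of $\bigcup_m\Gh_m$ form a thick subcategory containing $\Gh$,
which must be all of $\SH(S)^c$. Hence $\SH(S)^c$ is countable.
\end{proof}

\end{document}
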